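# FETI-DP without logarithms for the three-dimensional Virtual Element Method

Claude

*Autonomous unpublished manuscript*

**Abstract.** We construct FETI-DP and BDDC preconditioners with uniformly bounded condition number for three-dimensional diffusion problems discretized by virtual or finite elements. The bound is independent of $H/h$, of the number of subdomains and of the coefficient jumps between them. It allows graded meshes and irregular subdomains. The method uses the usual subdomain solves, a bounded number of primal constraints per subdomain, and a new local averaging operator. With the classical primal space, the same operator reduces the factor $(1+\log(H/h))^2$ to $(1+\log(H/h))^{1/2}$. Lower bounds show that this exponent is optimal for local averaging, and that no averaging which acts face by face can remove the squared logarithm with a bounded number of constraints.

## 1. Introduction

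Polyhedral meshes are easy to generate, refine and cut, and the virtual element method (VEM) [2, 5] provides conforming discretizations on them. The resulting linear systems call for solvers that tolerate the same geometric freedom. Among the most successful candidates are the dual-primal finite element tearing and interconnecting method (FETI-DP) [16] and its primal counterpart, balancing domain decomposition by constraints (BDDC) [13].

Bertoluzza, Pennacchio and Prada analyzed FETI-DP for the VEM in two [6] and three dimensions [7]. For suitable primal constraints and arbitrary coefficient jumps between subdomains they obtained

$$\kappa\lesssim(1+\log(H/h))^2, \tag{1.1}$$

as in the finite element case [21, 25]. Here $H$ and $h$ are the subdomain and element diameters. Their theorem requires shape regular polyhedral subdomains and shape regular element faces, and they leave irregular subdomains open. For these, a FETI-DP theory is available in the plane [20]. Recent three-dimensional studies of Schwarz methods for the VEM are computational [1, 8].

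The factor (1.1) goes back to the first substructuring methods [10], and it is sharp for several of them [11]. The known ways of avoiding it have a price. The vertex space method [24] adds overlapping interface solves, and its uniform bound depends on the jumps. The multilevel methods of [15] are uniform for quasi-monotone coefficients but retain logarithms in general. Adaptive primal spaces [19, 23] and constraints on subobjects [4] reach a bounded condition number by enlarging the coarse problem, with no bound on its size per subdomain that is uniform in $H/h$.

In this paper we show that the logarithm can be removed while keeping the coarse problem small. We prove three results.

1. There are a local averaging operator and a primal space with $O(1)$ constraints per subdomain for which
$$\kappa\lesssim1$$
for arbitrary jumps (Theorem 4.4). The mesh may be graded, and the subdomains need only be uniform domains above the mesh scale. For the lowest order VEM, the faces and edges of the elements may be arbitrarily small.

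2. With the classical vertex, edge and face constraints, the same operator gives $\kappa\lesssim(1+\log(H/h))^{1/2}$ on polyhedral subdomains. If neighbouring coefficients are comparable, face averages alone give $\kappa\lesssim1$ (Theorem 4.5).

3. Neither the averaging nor the primal space can be left classical (Theorem 4.6). Any averaging that acts face by face, including the deluxe one [14], needs $\gtrsim H/h$ constraints on some subdomain to keep the spectrum bounded. With the classical constraints, no local averaging improves on the exponent $1/2$.

The new averaging solves small problems on a graph attached to a Whitney cover of the complement of the wirebasket. For a quasi-uniform mesh and a one-dimensional wirebasket, this graph has $O(H/h)$ vertices per subdomain. The additional work per iteration is then linear in the number of interface unknowns.

We work in the algebraic framework of [22], so all results hold for both FETI-DP and BDDC. Several tools come from elsewhere. Gluing local projections by a partition of unity is familiar from generalized finite elements [3]. A nonlocal treatment of cross points appears, for optimized Schwarz methods, in [12]. We use the extension theorem of Jones [18] and pointwise inequalities in the style of Hajłasz [17].

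Section 2 describes the discretization, and Section 3 collects the bounds we need. Section 4 defines the preconditioner, states the theorems and discusses the cost. Sections 5–7 contain the proofs.

## 2. The VEM

Let $\Omega\subset\mathbb R^3$ be a bounded Lipschitz polyhedron. We consider

$$-\nabla\cdot(\rho\nabla u)=u_0\ \text{ in }\Omega,\qquad u=0\ \text{ on }\partial\Omega,$$

with $u_0\in L^2(\Omega)$ and $\rho$ equal to a constant $\rho_K>0$ on each element $K$.

### The tessellation

Let $\mathcal T_h$ be a tessellation of $\overline\Omega$ into closed polyhedra $K$ of diameter $h_K$.

**Assumption 2.1.** There are constants $\gamma\in(0,1)$ and $N_\star$ such that:

1. $\mathcal T_h$ is geometrically conforming. In particular, two elements that meet share a vertex, and an element that meets $\partial\Omega$ has a vertex on $\partial\Omega$.
2. Each $K$ contains a ball of radius $\gamma h_K$ and has at most $N_\star$ vertices, edges and faces.
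3. $\gamma h_K\le h_{K'}+\operatorname{dist}(K,K')$ for all $K,K'$.

The last condition allows arbitrarily deep local refinement. The function

$$h(x)=\min_K\big(h_K+\operatorname{dist}(x,K)\big)$$

is $1$-Lipschitz on $\mathbb R^3$ and satisfies $\gamma h_K\le h(x)\le h_K$ on $K$. A *chain* is a sequence of elements in which consecutive members meet. Elements that meet have comparable diameters, so each element meets boundedly many others.

The constants hidden in $\lesssim$, $\gtrsim$ and $\simeq$, and those denoted by $C$, depend only on the order $m$ of the method, the Lipschitz character of $\Omega$, and the constants in our assumptions.

### The degrees of freedom

Let $V_h\subset H^1_0(\Omega)$ be the virtual element space of order $m$ described in [7, Section 2]. Its degrees of freedom are values at vertices and edge nodes and, for $m>1$, moments up to order $m-2$ on faces and elements.

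We write each moment as the mean of $vp$, where $p$ is either $1$ or $1$ plus a mean-free scaled monomial. With this normalization, all degrees of freedom of a constant equal that constant.

To the $i$th degree of freedom $v_i$ we attach a *node* $x_i$ in the relative interior of its vertex, edge, face or element. We set $h_i=h(x_i)$ and write $i\in K$ for $x_i\in K$. Discrete functions are identified with their vectors $(v_i)$, and products are taken node by node. We put

$$\operatorname{osc}_Kv=\max_{i,j\in K}|v_i-v_j|.$$

### The discrete bilinear form

The discrete form is $a_h=\sum_Ka_h^K$, where

$$a_h^K(v,v)=\rho_K|\Pi_K^\nabla v|^2_{H^1(K)}+S^K(v-\Pi_K^\nabla v,\,v-\Pi_K^\nabla v).$$

Here $\Pi_K^\nabla$ is the elliptic projection onto $\mathbb P_m$, normalized by the mean over $\partial K$, and $S^K$ is the stabilization. Our upper bounds use only the following property.

**Assumption 2.2.** $a_h^K(v,v)\simeq\rho_Kh_K(\operatorname{osc}_Kv)^2$ for all $K$ and all $v$ in the local space.

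By scaling, this holds for Lagrange finite elements on shape regular meshes.

**Proposition 2.3.** *Under Assumption 2.1, Assumption 2.2 holds in each of the following cases.*

*(a) The order $m$ is arbitrary, the elements are shape regular as in [7, Definition 2.1], and the stabilization gives $a_h^K(v,v)\simeq\rho_K|v|^2_{H^1(K)}$.*

*(b) $m=1$ and $S^K(v,v)=\rho_Kh_K\sum_{i\in K}v_i^2$, with no condition on the size or shape of faces and edges.*

*Proof.* (a) On each face $f$ of $K$ we have, by [7, Section 3],

$$\|v\|^2_{L^2(f)}\simeq h_K^2\sum_{x_i\in \bar f}v_i^2,\qquad |v|_{H^1(f)}\lesssim h_K^{-1}\|v\|_{L^2(f)}.$$

Subtracting the mean of $v$ and using the trace and Poincaré inequalities gives $h_K(\operatorname{osc}_Kv)^2\lesssim|v|^2_{H^1(K)}$.

Conversely, subtract a constant so that $\max_i|v_i|\le\operatorname{osc}_Kv$. The trace of $v$ then has an extension whose squared scaled $H^1$ norm is $\lesssim h_K(\operatorname{osc}_Kv)^2$. We correct its interior moments, within the same bound, by a polynomial times a bubble supported in the inscribed ball. Since $\Delta v\in\mathbb P_{m-2}$, the function $v$ minimizes the Dirichlet energy among functions with its trace and interior moments. The converse bound follows.

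(b) Again assume $\max_i|v_i|\le\operatorname{osc}_Kv$. By the definition of the face space, $\int_fv=\int_f\Pi_f^\nabla v$. The affine function $\Pi_f^\nabla v$ has the same mean as $v$ on $\partial f$, and its gradient is $|f|^{-1}\int_{\partial f}v\,\mathbf n$. Hence

$$\Big|\int_fv\Big|\le(|f|+h_K|\partial f|)\operatorname{osc}_Kv\lesssim h_K^2\operatorname{osc}_Kv.$$

Now $\nabla\Pi_K^\nabla v=|K|^{-1}\sum_f\mathbf n_f\int_fv$, with $|K|\gtrsim h_K^3$ and $|\partial K|\gtrsim h_K^2$. Therefore $|\Pi_K^\nabla v|+h_K|\nabla\Pi_K^\nabla v|\lesssim\operatorname{osc}_Kv$ on $K$, which gives the upper bound. The lower bound follows from

$$\operatorname{osc}_Kv\le2\max_{i\in K}|(v-\Pi_K^\nabla v)_i|+h_K|\nabla\Pi_K^\nabla v|.\qquad\square$$

## 3. Some auxiliary bounds

An open set $D$ is a *uniform domain* if any $x,x'\in D$ are joined by a curve in $D$ of length at most $|x-x'|/\gamma$ with the following property: the distance of each point of the curve to $\partial D$ is at least $\gamma$ times the length of the shorter of the two subarcs it determines.

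**Definition 3.1.** A union $O$ of elements is *$H$-uniform* if $\operatorname{diam}O\le H$ and $O$ contains a uniform domain $D$, with $\operatorname{diam}D\ge\gamma H$, such that every element of $O$ is joined to an element meeting $D$ by a chain of at most $N_\star$ elements of $O$.

We use two standard properties of such a domain $D$.

- For $x\in D$ and $r\le H$, the set $D\cap B(x,r)$ contains a ball of radius $\gtrsim r$.
- Every $f\in H^1(D)$ has an extension in $H^1_{\rm loc}(\mathbb R^3)$ with $\|\nabla f\|_{L^2(\mathbb R^3)}\lesssim\|\nabla f\|_{L^2(D)}$. This is Jones's theorem [18, Theorem 1], applied to $f$ minus its mean and combined with the Poincaré inequality on $D$ [9].

Let $O$ be $H$-uniform and let $v$ be any vector on its nodes. Write $v_K$ for the value of $v$ at a fixed vertex of $K$, and set

$$|v|_O^2=\sum_{K\subset O}h_K(\operatorname{osc}_Kv)^2,\qquad\langle v\rangle_O=|O|^{-1}\sum_{K\subset O}|K|\,v_K.$$

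We denote by $f_{x,r}$ the mean of $f$ over $B(x,r)$, and by $\mathcal M$ the Hardy–Littlewood maximal operator.

### Extension

**Lemma 3.2.** *There are $f\in H^1_{\rm loc}(\mathbb R^3)$, a function $G\ge|\nabla f|$ with $\|G\|_{L^2(\mathbb R^3)}\lesssim|v|_O$, and an extension $\widehat v$ of $v$ to all nodes of $\mathcal T_h$, such that*

$$|\widehat v_i-f_{y,r}|\lesssim\int_{B(y,Cr)}\frac{G(z)\,dz}{(|z-x_i|+h_i)^2}\qquad\text{whenever }|x_i-y|+h_i\lesssim r. \tag{3.1}$$

*Proof.* For $K\subset O$, let $o_K$ be the sum of $\operatorname{osc}_{K'}v$ over the elements $K'$ that can be reached from $K$ by a chain in $O$ of at most a fixed length. We enlarge this length a bounded number of times below. We always have $\sum_Kh_Ko_K^2\lesssim|v|_O^2$.

Put $\varepsilon=\gamma^2/2$. Suppose that $x\in K\cap D$, $x'\in K'\cap D$ and $|x-x'|\le\varepsilon h_K$. Then $x$ and $x'$ are joined in $D$ by a curve of length at most $h(x)/2$. The elements meeting this curve belong to $O$ and have diameter $\simeq h_K$, so they are boundedly many. Hence $K$ and $K'$ are joined by a chain in $O$ of bounded length.

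For the elements meeting $D$, define

$$\chi_K(x)=\Big(1-\frac{\operatorname{dist}(x,K\cap D)}{\varepsilon h_K}\Big)_+,\qquad f=\frac{\sum_K\chi_Kv_K}{\sum_K\chi_K}\quad\text{on }D.$$

The denominator is at least $1$. By the preceding paragraph, $|f-v_K|+h_K|\nabla f|\lesssim o_K$ on $K\cap D$. Thus $\|\nabla f\|_{L^2(D)}\lesssim|v|_O$, and we extend $f$ to $\mathbb R^3$.

Let $i\in K\subset O$. Follow a short chain from $K$ to an element $K'$ that meets $D$ at a point $x$. The set $D\cap B(x,\varepsilon h_{K'})$ contains a ball of radius $\simeq h_K$, and on this ball $|f-v_i|\lesssim o_K$. We compare the means of $f$ over this ball and over $B(x_i,h_i)$ by the $L^1$ Poincaré inequality. This gives $|v_i-f_{x_i,h_i}|\lesssim h_KG$ almost everywhere in $K$, where

$$G=\mathcal M|\nabla f|+\sum_{K\subset O}\frac{o_K}{h_K}\mathbf 1_K .$$

Consequently $|v_i-f_{x_i,h_i}|\lesssim h_i^{-2}\int_KG$. At the nodes outside $O$ we define $\widehat v_i=f_{x_i,h_i}$.

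To obtain (3.1), pass from $B(x_i,h_i)$ to $B(y,r)$ through balls of doubling radius, using the $L^1$ Poincaré inequality at each step. $\square$

### Pointwise bounds

**Definition 3.3.** A functional $\mu(v)=\sum_i\mu_iv_i$ with $\sum_i\mu_i=1$ *has scale $r$ at $y$* if $\mu_i\ne0$ only when $|x_i-y|+h_i\lesssim r$, and

$$\sum_{i:\ |x_i-z|+h_i\le t}|\mu_i|\lesssim(t/r)^2\qquad\text{for all }z\in\mathbb R^3,\ t>0. \tag{3.2}$$

For example, $v\mapsto v_i$ has scale $h_K$ at every point of an element $K\ni x_i$. The mean $\langle\cdot\rangle_O$ has scale $H$ at every point of $O$.

**Lemma 3.4.** *There is a function $g$ with $\|g\|_{L^2(\mathbb R^3)}\lesssim|v|_O$ such that, for all $y$ and $r$,*

$$|\mu(\widehat v)-f_{y,r}|\lesssim r\,g(y)\qquad\text{if $\mu$ has scale $r$ at $y$}, \tag{3.3}$$

$$|f_{x,t}-f_{y,r}|\lesssim r\,g(y)\qquad\text{if $t\simeq r$ and $|x-y|\lesssim r$}, \tag{3.4}$$

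$$|\widehat v_i-f_{y,r}|\lesssim r\,g(y)\qquad\text{if $x_i,y\in K$ and $r\gtrsim h_K$}. \tag{3.5}$$

*Moreover,*

$$\sum_{K\subset O}h_K^3\max_{i\in K}|v_i-\langle v\rangle_O|^2\lesssim H^2|v|_O^2. \tag{3.6}$$

*Proof.* Take $g=(\mathcal M G^{3/2})^{2/3}$. The bound on $\|g\|_{L^2}$ is the maximal theorem in $L^{4/3}$. Since $\mathcal M|\nabla f|\le g$, the Poincaré inequality gives (3.4).

By (3.1),

$$|\mu(\widehat v)-f_{y,r}|\lesssim\int_{B(y,Cr)}G\,k,\qquad k(z)=\sum_i\frac{|\mu_i|}{(|z-x_i|+h_i)^2}. \tag{3.7}$$

Let $\nu_t(z)$ be the left side of (3.2). Then $\|\nu_t\|_{L^\infty}\lesssim(t/r)^2$ and $\|\nu_t\|_{L^1}\lesssim t^3$, so $\|\nu_t\|_{L^3}\lesssim t^{7/3}r^{-4/3}$. On $B(y,Cr)$ we have $k\lesssim\sum_tt^{-2}\nu_t$, the sum running over dyadic $t\lesssim r$. Hence $\|k\|_{L^3(B(y,Cr))}\lesssim r^{-1}$, and Hölder's inequality gives (3.3).

For (3.5), apply (3.3) at scale $h_K$ and sum (3.4) over doubling radii. Finally, (3.3) and (3.5) with $r=H$ give $|v_i-\langle v\rangle_O|\lesssim Hg(y)$ for $x_i,y\in K\subset O$. Integration yields (3.6). $\square$

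## 4. Domain decomposition and the new preconditioner

### 4.1. The subdomains

We distribute the elements among closed subdomains $\Omega_1,\dots,\Omega_L$. Assumptions 2.1 and 2.2, and the following one, are in force from now on.

**Assumption 4.1.** Every $\Omega_\ell$ is $H$-uniform, and $\rho\simeq\rho_\ell$ on $\Omega_\ell$ for some constant $\rho_\ell>0$.

Nothing is assumed about the way in which the subdomains meet. Since $|\Omega_\ell|\gtrsim H^3$, only boundedly many subdomains lie within distance $CH$ of a given one. We abbreviate $|\cdot|_{\Omega_\ell}$ and $\langle\cdot\rangle_{\Omega_\ell}$ to $|\cdot|_\ell$ and $\langle\cdot\rangle_\ell$.

It is convenient to treat $\Omega_0=\mathbb R^3\setminus\Omega$ as one more subdomain. Let $\mathcal N_i=\{\ell\ge0:x_i\in\Omega_\ell\}$. We call $i$ an *interface node* if $\#\mathcal N_i\ge2$, and a *wirebasket node* if $\#\mathcal N_i\ge3$.

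The comparison with the classical method is made in the following, more restrictive, setting.

**Definition 4.2.** We are in the *regular setting* if:

- $h_K\simeq h$ for all $K$, where $h=\max_Kh_K$;
- the subdomains are shape regular polyhedra forming a geometrically conforming decomposition, as in [7];
- the subdomains and their macro vertices, edges and faces are subcomplexes both of $\mathcal T_h$ and of a conforming shape regular tetrahedral mesh $\mathcal T_H$ of size $\simeq H$.

In this setting $\Lambda=1+\log(H/h)$. The set of macro vertices is denoted by $\Xi$ and the union of the closed macro edges by $\Sigma$, including those on $\partial\Omega$.

### 4.2. FETI-DP and BDDC with a general averaging

Let $W_h$ be the space of families $w=(w_\ell)_{\ell\ge1}$, where $w_\ell$ is a vector on the interface nodes of $\Omega_\ell$ that vanishes on $\partial\Omega$. We identify $w_\ell$ with its extension of minimal energy to $\Omega_\ell$ and set

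$$s(w,w)=\sum_\ell\sum_{K\subset\Omega_\ell}a_h^K(w_\ell,w_\ell)\simeq\sum_\ell\rho_\ell|w_\ell|_\ell^2 .$$

Any other extension gives an upper bound for $s(w,w)$. Let $\widehat W_h\subset W_h$ be the subspace of single valued families. The interface problem is posed on $\widehat W_h$, where $s$ is positive definite.

A method is specified by two choices:

- an intermediate space $\widehat W_h\subset\widetilde W_h\subset W_h$, defined by *primal constraints*, on which $s$ is positive definite;
- an *averaging*, that is, a projection $\mathcal E$ of $\widetilde W_h$ onto $\widehat W_h$.

Let $\widehat{\mathcal S}$ and $\widetilde{\mathcal S}$ be the operators of $s$ on these two spaces. Let $\mathcal B$ be the jump operator on $\widetilde W_h$, with kernel $\widehat W_h$, and let $\mathcal B^+$ be a right inverse of $\mathcal B$. Put $\mathcal B_D^T=(I-\mathcal E)\mathcal B^+$. The preconditioned operators are

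$$(\mathcal B_D\widetilde{\mathcal S}\mathcal B_D^T)(\mathcal B\widetilde{\mathcal S}^{-1}\mathcal B^T)\quad\text{(FETI-DP)},\qquad(\mathcal E\widetilde{\mathcal S}^{-1}\mathcal E^T)\,\widehat{\mathcal S}\quad\text{(BDDC)}.$$

By [22, Section 4], the two operators have the same eigenvalues apart from $1$, and all eigenvalues lie in $[1,\omega]$, where

$$\omega=\omega(\mathcal E,\widetilde W_h)=\max_{0\ne w\in\widetilde W_h}\frac{s(\mathcal Ew,\mathcal Ew)}{s(w,w)}.$$

In particular $\kappa\le\omega$. The BDDC operator is the product of $\mathcal E$ and its $s$-adjoint, so $\omega$ is its largest eigenvalue.

The classical averaging $\mathcal E_0$ is zero on $\partial\Omega$. At the other interface nodes it is given by

$$(\mathcal E_0w)_i=\frac{\sum_{k\in\mathcal N_i}\rho_kw_{k,i}}{\sum_{k\in\mathcal N_i}\rho_k}.$$

### 4.3. The new averaging and the new primal space

**A Whitney partition of unity.** Let $\delta(x)$ be the minimum of $H$ and the third smallest of the numbers $\operatorname{dist}(x,\Omega_\ell)$, $\ell\ge0$. (If $L=1$, set $\delta=H$.) The function $\delta$ is $1$-Lipschitz. The open ball $B(x,\delta(x))$ meets at most two subdomains, and $\delta(x_i)=0$ exactly at the wirebasket nodes. Set

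$$\sigma(x)=\delta(x)+h(x).$$

We run through the nodes off the wirebasket in any order. A node is accepted as a *centre* $q$, with radius $r_q=\delta(x_q)/4$, unless it lies in $B(x_{q'},r_{q'}/2)$ for a centre $q'$ accepted earlier. For a centre $q$ and a node $i$ off the wirebasket, put

$$\psi_q(x)=\Big(1-\frac{|x-x_q|}{r_q}\Big)_+,\qquad\varphi_q(i)=\frac{\psi_q(x_i)}{\sum_{q'}\psi_{q'}(x_i)}.$$

The denominator is at least $1/2$. We set $\varphi_q=0$ at the wirebasket nodes. For a wirebasket node $q$, we let $\varphi_q$ be the indicator of that node.

Let $Q$ be the set of all centres and wirebasket nodes, so that $\sum_{q\in Q}\varphi_q=1$ at every node. Define

$$\sigma_q=\sigma(x_q),\qquad N_q=\bigcup_{i:\ \varphi_q(i)\ne0}\mathcal N_i,\qquad Q_\ell=\{q:\ell\in N_q\}.$$

For a centre $q$ we have $\#N_q\le2$. We call $q$ *shared* if $\#N_q\ge2$.

**Lemma 4.3.** *For every shared $q$ there is a functional $\mu_q$ of scale $\sigma_q$ at $x_q$, supported on nodes $x_i\in\bigcap_{\ell\in N_q}\Omega_\ell$ with $\sigma(x_i)\simeq\sigma_q$.*

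The proof, in Section 5, is an explicit geometric construction. For a wirebasket node we take $\mu_q(v)=v_q$. For a centre, any functional with the stated properties may be used.

**The graph.** We say that $q$ is *active* on $K$ if $\varphi_q$ is nonzero at some node of $K$. Write $q\sim_\ell q'$ if $q$ and $q'$ are active on a common element of $\Omega_\ell$. This makes $Q_\ell$ a connected graph. For $y\in\mathbb R^{Q_\ell}$, set

$$\Phi_\ell y=\sum_{q\in Q_\ell}y_q\varphi_q|_{\Omega_\ell},\qquad b_\ell(y,y)=\rho_\ell\sum_{(q,q'):\ q\sim_\ell q'}\sigma_q(y_q-y_{q'})^2 .$$

**The patch problems.** Let $\{\theta_p\}$ be the trilinear hat functions of the lattice $H\mathbb Z^3$. In the regular setting, the hat functions of $\mathcal T_H$ serve equally well. Let $\mathcal P_p$ be the set of $\ell\ge1$ such that $\theta_p$ does not vanish identically on $\Omega_\ell$. Each patch $\mathcal P_p$ contains boundedly many subdomains, and each subdomain belongs to boundedly many patches.

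On $\prod_{\ell\in\mathcal P_p}\mathbb R^{Q_\ell}$ we introduce the Hilbert norm

$$\|y\|_p^2=\sum_{\ell\in\mathcal P_p}\Big(b_\ell(y_\ell,y_\ell)+\rho_\ell H\langle\Phi_\ell y_\ell\rangle_\ell^2\Big).$$

For $w\in W_h$, let $z^p=z^p(w)$ be the element $y$ of least norm that satisfies

$$\begin{aligned}y_{\ell,q}-y_{k,q}&=\mu_q(w_\ell)-\mu_q(w_k)&&\text{for distinct }\ell,k\in N_q\cap\mathcal P_p,\\ y_{\ell,q}&=0&&\text{for }\ell\in N_q\cap\mathcal P_p,\text{ if }0\in N_q.\end{aligned} \tag{4.1}$$

These conditions are compatible: take $y_{\ell,q}=\mu_q(w_\ell)$ for all shared $q$. The vector $z^p$ depends linearly on the jumps of $w$.

**The method.** We define

$$(\mathcal Uw)_\ell=\sum_{p:\ \ell\in\mathcal P_p}\theta_p\,\Phi_\ell z^p_\ell(w),\qquad\mathcal E_\star=\mathcal E_0(I-\mathcal U), \tag{4.2}$$

where only the interface values of $\mathcal Uw$ are retained, and

$$\widetilde W_h^\star=\big\{w\in W_h:\ \langle\Phi_\ell z_\ell^p(w)\rangle_\ell=0\ \text{ for all }p\text{ and all }\ell\in\mathcal P_p\big\}. \tag{4.3}$$

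On $\widehat W_h$ all the $z^p$ vanish. Hence $\mathcal E_\star$ is a projection onto $\widehat W_h$, and $\widehat W_h\subset\widetilde W_h^\star$. Each constraint in (4.3) involves a single patch, so each subdomain takes part in $O(1)$ constraints.

### 4.4. The main theorems

**Theorem 4.4.** *Let Assumptions 2.1, 2.2 and 4.1 hold, and let $\widehat W_h\subset\widetilde W_h\subset\widetilde W_h^\star$. Then $s$ is positive definite on $\widetilde W_h$, and the FETI-DP and BDDC methods with averaging $\mathcal E_\star$ satisfy*

$$\kappa\le\omega(\mathcal E_\star,\widetilde W_h)\lesssim1 .$$

*The constant is independent of the element sizes, of $H$, of $L$ and of the values $\rho_\ell$.*

We turn to the classical primal spaces, in the regular setting. For each closed macro vertex, edge or face $X$, fix a functional $\mu^X$ supported on the nodes of $X$, with

$$\sum_i\mu^X_i=1,\qquad|\mu_i^X|\lesssim(h/H)^{\dim X}.$$

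Vertex values and the usual edge and face averages are of this form. Let $\widetilde W_h^{VEF}$ be the space of $w$ such that, for every $X$, the number $\mu^X(w_\ell)$ is the same for all $\ell\ge1$ with $X\subset\Omega_\ell$. The space $\widetilde W_h^F$ is defined in the same way, using macro faces only.

**Theorem 4.5.** *In the regular setting:*

*(a) For arbitrary $\rho_\ell$, we have $\omega(\mathcal E_\star,\widetilde W_h^{VEF})\lesssim(1+\log(H/h))^{1/2}$.*

*(b) If $\rho_\ell\simeq\rho_k$ whenever $\Omega_\ell\cap\Omega_k\ne\emptyset$, then $\omega(\mathcal E_\star,\widetilde W_h^F)\lesssim1$.*

For the lower bounds we take the unit cube divided into $N^3$ equal cubes, indexed by triples of integers. An averaging is *face-wise* if the values of $\mathcal Ew$ inside each macro face $F\subset\Omega_\ell\cap\Omega_k$ depend only on $w_\ell$ and $w_k$ on $\overline F$. Diagonal and deluxe averagings are face-wise.

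An averaging has *range $R\ge1$* if $(\mathcal Ew)_\ell$ depends only on the cubes whose index differs from that of $\Omega_\ell$ by at most $R$ in the maximum norm. The operator $\mathcal E_\star$ has range $O(1)$.

**Theorem 4.6.** *Consider this decomposition in the regular setting, with a discretization as in Proposition 2.3(a).*

*(a) Let $N\ge2$ and $\rho=1$. Let $\widetilde W_h$ be defined by any linear constraints, of which at most $J\ge1$ involve a given subdomain. Then every face-wise averaging satisfies*

$$\omega(\mathcal E,\widetilde W_h)\gtrsim\log^2\Big(1+\frac{H}{Jh}\Big).$$

*(b) Let $N\ge4R+10$. There are values $\rho_\ell$ such that every averaging of range $R$ satisfies*

$$\omega(\mathcal E,\widetilde W_h^{VEF})\gtrsim R^{-3}(1+\log(H/h))^{1/2}.$$

*Remark 4.7.* Theorem 4.6 bounds the largest eigenvalue from below. As in [7], our constants depend on the order $m$, and we make no claim of robustness in $m$. We do not estimate their size, and we report no numerical experiments.

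### 4.5. Implementation and cost

An iteration uses the same subdomain Dirichlet and Neumann solves as the classical method, and one coarse solve of dimension $O(L)$. The only new operations are the applications of $\mathcal U$ and its transpose. Neither $\mathcal U$ nor the constraints (4.3) require subdomain solves or eigenvalue problems.

The constraints can be imposed in the usual form, as weighted averages over the classes of nodes with equal $\mathcal N_i$ (compare [19, 23]). Indeed, each constraint is a functional $\sum_{\ell,i}\xi_{\ell,i}w_{\ell,i}$ that vanishes on $\widehat W_h$. Hence $\sum_{\ell\in\mathcal N_i}\xi_{\ell,i}=0$ at every interface node off $\partial\Omega$.

It therefore suffices to require, for each class $X$ and each $\ell$, that $\sum_{i\in X}\xi_{\ell,i}w_{k,i}$ be the same for all subdomains $k$ sharing $X$. This gives a subspace of $\widetilde W_h^\star$, still with $O(1)$ constraints per subdomain. Theorem 4.4 also allows any further constraints to be added.

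**Proposition 4.8.** *Suppose that $h_K\simeq h$ and that, for $h\le t\le H$, the set $\{x\in\Omega_\ell:\delta(x)\le t\}$ can be covered by $O(H/t)$ balls of radius $t$. Then $\#Q_\ell\lesssim H/h$. The covering condition holds in the regular setting.*

*Proof.* By Lemma 5.1 below, there are $O(H/t)$ indices $q\in Q_\ell$ with $\sigma_q\simeq t$. Sum over dyadic $t\gtrsim h$. In the regular setting, any three subdomains intersect in a subset of $\Sigma$. Applying (6.3) below twice gives $\delta(x)\gtrsim\min\{H,\operatorname{dist}(x,\Sigma)\}$ on $\overline\Omega$, and the covering condition follows. $\square$

Under these hypotheses, even a dense factorization of a patch problem costs only $O((H/h)^3)$, which is linear in the number of unknowns of a subdomain. Each subsequent solve costs $O((H/h)^2)$. Moreover, each node lies in the supports of $O(1)$ of the $\varphi_q$ and $\mu_q$. Thus $\mathcal E_\star$ is applied at a cost linear in the number of interface nodes.

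*Remark 4.9 (partitioning a given mesh).* Let $\mathcal T_h$ be quasi-uniform. Take a conforming shape regular partition of $\Omega$ into convex polyhedra $P_\ell$, unrelated to the mesh, whose size is at least a large constant times $h$. Put $D_\ell=\{x\in P_\ell:\operatorname{dist}(x,\partial P_\ell)>h\}$.

Assign to $\Omega_\ell$ the elements that meet $D_\ell$. Then attach the remaining elements, layer by layer, to a subdomain that they touch. Every point of $P_\ell$ is joined to $D_\ell$ by a segment of length $O(h)$ in $P_\ell$, so $O(1)$ layers suffice. The resulting jagged subdomains are $H$-uniform with $H\simeq\operatorname{diam}P_\ell$. They lie within distance $O(h)$ of the $P_\ell$, so Proposition 4.8 applies as well.

## 5. Proof of Theorem 4.4

We begin with the geometry of the partition of unity. The function $\sigma$ is $2$-Lipschitz and $\sigma\gtrsim h_K$ on $K$. Hence $\sigma(x)\simeq\sigma(x')$ for $x,x'$ in the same element.

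**Lemma 5.1.**

1. *For any $x$ and $t$, only $O(1)$ indices $q$ satisfy $\sigma_q\simeq t$ and $|x_q-x|\lesssim t$.*
2. *If $q$ is active on $K$ and $y\in K$, then $\sigma_q\simeq\sigma(y)$, $|y-x_q|\lesssim\sigma_q$, and $\operatorname{osc}_K\varphi_q\lesssim h_K/\sigma(y)$.*
3. *$\rho_\ell|\Phi_\ell y|_\ell^2\lesssim b_\ell(y,y)$ for all $y\in\mathbb R^{Q_\ell}$.*

*Proof.* 1. If $\delta(x_q)\ge\sigma_q/2$, then $q$ is a centre with $r_q\simeq t$. Such centres are at mutual distance $\gtrsim t$ by construction. Otherwise $x_q$ is a node of an element of diameter $\simeq t$. Only $O(1)$ such elements lie within distance $Ct$ of $x$.

2. For a centre $q$ we have $\delta\simeq\delta(x_q)$ and $\sigma\simeq\sigma_q$ on $B(x_q,2r_q)$. This gives the first two claims, which are immediate for wirebasket nodes. By part 1, only $O(1)$ indices are active on $K$.

If $\min_K\delta\le h_K$, then $\sigma(y)\simeq h_K$ and the last claim follows from $0\le\varphi_q\le1$. Otherwise $K$ has no wirebasket node, and all active indices have $r_q\simeq\sigma(y)$. The claim then follows from the Lipschitz bound for $\psi_q$ and the lower bound on the denominator of $\varphi_q$.

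3. For each $K\subset\Omega_\ell$ choose an active index $q_K$. Since $\sum_q\varphi_q=1$,

$$h_K(\operatorname{osc}_K\Phi_\ell y)^2\lesssim\frac{h_K^3}{\sigma_{q_K}^2}\sum_{q'\sim_\ell q_K}(y_{q'}-y_{q_K})^2 .$$

The elements on which a given $q$ is active have total volume $\lesssim\sigma_q^3$. Summing over $K$ gives the claim. $\square$

By parts 1 and 2, the graphs have bounded degree. By part 1, the balls $B(x_q,\sigma_q/4)$, on which $\sigma\simeq\sigma_q$, have bounded overlap.

*Proof of Lemma 4.3.* Let $q$ be a centre with $N_q=\{\ell,k\}$. The ball $B(x_q,2r_q)$ is covered by the closed sets $\Omega_\ell$ and $\Omega_k$. Both meet $B(x_q,r_q)$, so this smaller ball contains a point $z$ of $\Omega_\ell\cap\Omega_k$.

By conformity, every $z'\in\Omega_\ell\cap\Omega_k$ lies in an element that has a node $i(z')$ in $\Omega_\ell\cap\Omega_k$. If $z'\in B(x_q,2r_q)$, then $\sigma(x_{i(z')})\simeq\sigma_q$.

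Let $C_1$ be a large constant. If $r_q\le C_1h(z)$, then $\sigma_q\simeq h(z)$, and we take $\mu_q(v)=v_{i(z)}$.

Suppose that $r_q>C_1h(z)$, so that $\sigma_q\simeq r_q$. Then each of the two subdomains contains a ball of radius $\simeq r_q$ inside $B(z,r_q)$. For a subdomain of index at least $1$, this holds because $z$ is within distance $Ch(z)\le r_q/2$ of its uniform domain $D$. For $\Omega_0$ it holds because $\Omega$ is Lipschitz. Choose these balls with equal radii, say $B'\subset\Omega_\ell$ and $B'+e\subset\Omega_k$.

For $x\in B'$, let $z(x)$ be the first point of the segment $[x,x+e]$ that lies in $\Omega_k$. Then $z(x)\in\Omega_\ell\cap\Omega_k\cap B(x_q,2r_q)$. We define $\mu_q(v)$ as the mean of $v_{i(z(x))}$ over $x\in B'$.

The support conditions are clear. If $i=i(z(x))$ satisfies $|x_i-y|+h_i\le t$, then the segment starting at $x$ meets $B(y,Ct)$. Such points $x$ lie in a cylinder of radius $Ct$, so they fill a fraction $\lesssim(t/r_q)^2$ of $B'$. This is (3.2). $\square$

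We now split a subdomain vector into a part carried by the graph and a remainder. Let $v$ be a vector on the nodes of $\Omega_\ell$, and take $f$, $\widehat v$ and $g$ from Section 3. For every $q\in Q$, define

$$\alpha_q=\begin{cases}\mu_q(v)&\text{if $q$ is shared and }\ell\in N_q,\\ f_{x_q,\sigma_q}&\text{otherwise},\end{cases}\qquad\qquad \mathbf r=\widehat v-\sum_{q\in Q}\alpha_q\varphi_q .$$

The remainder $\mathbf r$ is defined at all nodes of $\mathcal T_h$. On $\Omega_\ell$ it equals $v-\Phi_\ell\alpha$, where $\alpha$ is restricted to $Q_\ell$. It vanishes at the wirebasket nodes of $\Omega_\ell$. These objects are used only in the analysis. We also set

$$[v]_\ell^2=\rho_\ell\big(|v|_\ell^2+H\langle v\rangle_\ell^2\big).$$

**Lemma 5.2.** *For every $K\in\mathcal T_h$ and every $y\in K$,*

$$\max_{i\in K}|\mathbf r_i|\lesssim\sigma(y)g(y),\qquad\operatorname{osc}_K\mathbf r\lesssim h_Kg(y). \tag{5.1}$$

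*Moreover,*

$$b_\ell(\alpha,\alpha)\lesssim\rho_\ell|v|_\ell^2,\qquad\rho_\ell H\langle\Phi_\ell\alpha\rangle_\ell^2\lesssim[v]_\ell^2 . \tag{5.2}$$

*Proof.* By (3.3) and (3.4),

$$|\alpha_q-f_{y,\sigma(y)}|\lesssim\sigma(y)g(y)\qquad\text{if }|y-x_q|\lesssim\sigma_q\simeq\sigma(y). \tag{5.3}$$

This applies to every $q$ active on $K$. Together with (3.5) at radius $\sigma(y)$, it gives the first bound in (5.1).

For the second, (3.5) at radius $h_K$ gives $\operatorname{osc}_K\widehat v\lesssim h_Kg(y)$. By Lemma 5.1 and (5.3),

$$\operatorname{osc}_K\sum_q\alpha_q\varphi_q=\operatorname{osc}_K\sum_q(\alpha_q-f_{y,\sigma(y)})\varphi_q\lesssim\frac{h_K}{\sigma(y)}\,\sigma(y)g(y).$$

If $q\sim_\ell q'$, then (5.3) applies to both indices at every $y\in B(x_q,\sigma_q/4)$. Hence

$$\sigma_q(\alpha_q-\alpha_{q'})^2\lesssim\int_{B(x_q,\sigma_q/4)}g^2 .$$

Bounded degree and bounded overlap give the first bound in (5.2).

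Finally, $\sigma\le2H$ on $\Omega_\ell$. Thus (5.1) yields $H\langle\mathbf r\rangle_\ell^2\lesssim\|g\|_{L^2}^2\lesssim|v|_\ell^2$, which proves the second bound. $\square$

The first inequality in (5.1) is a Hardy inequality relative to the wirebasket. It allows the remainder to be cut into face components with no logarithmic loss.

**Proposition 5.3.** *Let $\widehat W_h\subset\widetilde W_h\subset W_h$, and suppose that*

$$\sum_p\|z^p(w)\|_p^2\le\Theta\,s(w,w)\qquad\text{for all }w\in\widetilde W_h. \tag{5.4}$$

*Then $s$ is positive definite on $\widetilde W_h$, and $\omega(\mathcal E_\star,\widetilde W_h)\lesssim1+\Theta$.*

*Proof.* Let $w\in\widetilde W_h$. Denote by $\alpha_\ell$, $\mathbf r_\ell$ and $g_\ell$ the objects associated with $w_\ell$, and write $\mathbf r=(\mathbf r_\ell|_{\Omega_\ell})_\ell$. The family $(\alpha_\ell)_{\ell\in\mathcal P_p}$ satisfies (4.1).

*Step 1: an identity.* We have $w=\mathbf r+\mathcal Uw+c$, where

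$$c_\ell=\sum_{p:\ \ell\in\mathcal P_p}\theta_p\,\Phi_\ell(\alpha_\ell-z_\ell^p).$$

Fix an interface node $i$. If $\theta_p(x_i)\varphi_q(i)\ne0$, then $\mathcal N_i\setminus\{0\}\subset\mathcal P_p$ and $\mathcal N_i\subset N_q$. By (4.1), the number $\alpha_{\ell,q}-z^p_{\ell,q}$ is then independent of $\ell\in\mathcal N_i\setminus\{0\}$, and it is zero if $0\in\mathcal N_i$.

Thus $c\in\widehat W_h$. For the same reason $\mathcal Uw$ and $\mathbf r$ vanish on $\partial\Omega$. On the interface we obtain $\mathcal E_\star w=\mathcal E_0\mathbf r+c$, that is,

$$w-\mathcal E_\star w=\mathcal Uw+(I-\mathcal E_0)\mathbf r. \tag{5.5}$$

*Step 2: the graph part.* For any vector $v$ on $\Omega_\ell$,

$$\operatorname{osc}_K(\theta_pv)\lesssim\operatorname{osc}_Kv+\frac{h_K}{H}\max_{i\in K}|v_i|.$$

By (3.6), it follows that $\rho_\ell|\theta_pv|_\ell^2\lesssim[v]_\ell^2$. We apply this to $v=\Phi_\ell z_\ell^p$ and use part 3 of Lemma 5.1:

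$$s(\mathcal Uw,\mathcal Uw)\lesssim\sum_p\|z^p\|_p^2\le\Theta\,s(w,w).$$

*Step 3: the remainder.* For distinct $\ell,k\ge1$, let $\chi_{\ell k}$ be the sum of the $\varphi_q$ over the centres with $N_q=\{\ell,k\}$. For each $\ell$, only $O(1)$ of these functions are nonzero.

At an interface node $i$ of $\Omega_\ell$, we have $\chi_{\ell k}(i)=1$ if $\mathcal N_i=\{\ell,k\}$, and $\chi_{\ell k}(i)=0$ otherwise. Since $\mathbf r$ vanishes on the wirebasket and on $\partial\Omega$, the vector

$$e_\ell=\sum_{k\ge1,\ k\ne\ell}\frac{\rho_k}{\rho_\ell+\rho_k}\,\chi_{\ell k}\,(\mathbf r_\ell-\mathbf r_k)$$

is an extension of $((I-\mathcal E_0)\mathbf r)_\ell$ to $\Omega_\ell$.

Let $y\in K$ and $j\in\{\ell,k\}$. Lemma 5.1 and (5.1) give

$$\operatorname{osc}_K(\chi_{\ell k}\mathbf r_j)\lesssim\operatorname{osc}_K\mathbf r_j+\frac{h_K}{\sigma(y)}\max_{i\in K}|\mathbf r_{j,i}|\lesssim h_Kg_j(y).$$

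Squaring and integrating over the elements, we get $|\chi_{\ell k}\mathbf r_j|_\ell^2\lesssim\|g_j\|^2_{L^2}\lesssim|w_j|_j^2$. Since

$$\frac{\rho_\ell\,\rho_k^2}{(\rho_\ell+\rho_k)^2}\le\min\{\rho_\ell,\rho_k\},$$

we conclude that $\sum_\ell\rho_\ell|e_\ell|_\ell^2\lesssim s(w,w)$.

Steps 2 and 3 and the identity (5.5) give $s(\mathcal E_\star w,\mathcal E_\star w)\lesssim(1+\Theta)\,s(w,w)$.

Finally, suppose that $s(w,w)=0$. Then $\mathbf r=0$ by (5.1), and $\mathcal Uw=0$ by (5.4). Hence $w=c\in\widehat W_h$, and so $w=0$. $\square$

*Proof of Theorem 4.4.* Let $w\in\widetilde W_h^\star$. The difference $\alpha-z^p$ satisfies the homogeneous form of (4.1). It is therefore orthogonal to the minimizer $z^p$ in the scalar product of $\|\cdot\|_p$.

By (4.3), all the means $\langle\Phi_\ell z_\ell^p\rangle_\ell$ vanish, so the terms containing them drop out:

$$\|z^p\|_p^2=\sum_{\ell\in\mathcal P_p}b_\ell(z_\ell^p,z_\ell^p)=\sum_{\ell\in\mathcal P_p}b_\ell(z_\ell^p,\alpha_\ell).$$

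The Cauchy–Schwarz inequality and (5.2) yield

$$\|z^p\|_p^2\le\sum_{\ell\in\mathcal P_p}b_\ell(\alpha_\ell,\alpha_\ell)\lesssim\sum_{\ell\in\mathcal P_p}\rho_\ell|w_\ell|_\ell^2 .$$

Summing over $p$ gives (5.4) with $\Theta\lesssim1$. Proposition 5.3 completes the proof. $\square$

## 6. Proof of Theorem 4.5

Put $u_\ell=\langle w_\ell\rangle_\ell$ for $\ell\ge1$. In this section we also use the conventions $u_0=0$ and $\rho_0=\infty$.

Let $c$ be any single valued vector on the nodes of a patch that vanishes on $\partial\Omega$. The graph data $\alpha$ of the vectors $w_\ell-c$ satisfy (4.1). By minimality and (5.2),

$$\|z^p(w)\|_p^2\lesssim\sum_{\ell\in\mathcal P_p}[w_\ell-c]_\ell^2\lesssim\sum_{\ell\in\mathcal P_p}\Big(\rho_\ell|w_\ell|_\ell^2+[u_\ell-c]_\ell^2\Big). \tag{6.1}$$

Our task is to choose $c$ well.

Set $C_X=H$, $H/\Lambda$ or $h$ according as $X$ is a macro face, edge or vertex of $\Omega_\ell$. Then

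$$C_X\,|\mu^X(w_\ell)-u_\ell|^2\lesssim|w_\ell|_\ell^2 . \tag{6.2}$$

For a face this follows from (3.3), since $\mu^X$ has scale $H$. For an edge, the kernel in (3.7) is $\lesssim H^{-1}(\operatorname{dist}(z,X)+h)^{-1}$, and its squared $L^2$ norm on a ball of radius $CH$ is $\lesssim\Lambda/H$. For a vertex, the squared $L^2$ norm of the kernel is $\lesssim1/h$.

**Proof of (b).** Let $c$ be continuous and piecewise linear on $\mathcal T_H$. At a vertex on $\partial\Omega$ give it the value $0$. At any other vertex give it the value $u_k$ of some subdomain containing that vertex. Then

$$[u_\ell-c]_\ell^2\lesssim\rho_\ell H\sum_{k\ge0:\ \Omega_k\cap\Omega_\ell\ne\emptyset}|u_\ell-u_k|^2 .$$

A small ball with $\Sigma$ removed is connected. Hence any two subdomains containing a given point, $\Omega_0$ included, are linked by a sequence of subdomains containing that point in which consecutive members share a macro face.

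Along this sequence we use (6.2) and the face constraints. The coefficients are comparable, so (6.1) gives (5.4) with $\Theta\lesssim1$. $\square$

**Proof of (a).** Fix a patch and put $n=\Lambda^{1/2}$. For distinct $\ell,k\in\mathcal P_p\cup\{0\}$, let $C_{\ell k}$ be the largest $C_X$ over the macro objects $X\subset\Omega_\ell\cap\Omega_k$, or $0$ if there is none. By (6.2) and the primal constraints,

$$\mathcal Q(u):=\sum_{\ell\ne k}\min\{\rho_\ell,\rho_k\}\,C_{\ell k}\,|u_\ell-u_k|^2\lesssim\sum_{\ell\in\mathcal P_p}\rho_\ell|w_\ell|_\ell^2 .$$

By (6.1) and Proposition 5.3, it suffices to find $c$ with

$$\sum_{\ell\in\mathcal P_p}[u_\ell-c]_\ell^2\lesssim n\,\mathcal Q(u).$$

*Reduction to indicators.* Decompose the positive and negative parts of $u$ into level sets. This gives $u=\sum_j\tau_j\mathbf 1_{A^j}$, with $O(1)$ terms and $A^j\subset\mathcal P_p$, such that

$$|u_\ell-u_k|=\sum_j|\tau_j|\,|\mathbf 1_{A^j}(\ell)-\mathbf 1_{A^j}(k)|.$$

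Hence $\sum_j\tau_j^2\mathcal Q(\mathbf 1_{A^j})\le\mathcal Q(u)$, and we may assume that $u=\mathbf 1_A$ with $A\subset\mathcal P_p$.

For $j=0,1,2$, let $t_j$ be the largest value of $\min\{\rho_\ell,\rho_k\}$ over the pairs $\ell\in A$, $k\in(\mathcal P_p\cup\{0\})\setminus A$ that share a macro object of dimension at least $j$. Set $t_j=0$ if there is no such pair. Then $t_2\le t_1\le t_0$ and

$$\mathcal Q(\mathbf 1_A)\gtrsim Ht_2+Ht_1/n^2+ht_0 .$$

*Construction of $c$.* For a subcomplex $S$ of $\mathcal T_H$, put $\beta_S=\min\{1,\operatorname{dist}(\cdot,S)/H\}$, with $\beta_\emptyset=1$. On $\overline\Omega$ we have

$$\beta_S+\beta_{S'}\gtrsim\beta_{S\cap S'}. \tag{6.3}$$

Indeed, $\beta_S$ is comparable to the piecewise linear function on the barycentric subdivision that equals $0$ at the vertices in $S$ and $1$ at the others. For these functions the inequality can be checked at the vertices.

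Let $A_j$ be the union of the $\Omega_\ell$ with $\ell\in A$ and $\rho_\ell>t_j$. Let $B_j$ be the union of $\partial\Omega$ and the $\Omega_k$ with $k\in\mathcal P_p\setminus A$ and $\rho_k>t_j$. By the definition of $t_j$,

$$A_2\cap B_2\subset\Sigma,\qquad A_1\cap B_1\subset\Xi,\qquad A_0\cap B_0=\emptyset .$$

Put $c_j=\beta_{B_j}/(\beta_{A_j}+\beta_{B_j})$, except that we set $c_2=0$ on $\Sigma$ and $c_1=c_0$ on $\Xi$. Define

$$\eta=\min\{1,\ n^{-1}\log(1/\beta_\Sigma)\},\qquad c=(1-\eta)\,c_2+\eta\,c_1,$$

and evaluate these functions at the nodes. Then $0\le c\le1$, and $c=0$ on $\partial\Omega$.

*Elementary bounds.* Write $d_K=\operatorname{dist}(K,\Sigma)+h$ and $e_K=\operatorname{dist}(K,\Xi)+h$. We have

$$\operatorname{osc}_Kc_2\lesssim\frac h{d_K},\qquad\operatorname{osc}_Kc_1\lesssim\frac h{e_K},\qquad\operatorname{osc}_K\eta\lesssim\frac h{n\,d_K},\qquad\max_K\eta\lesssim\frac1n\log\frac{CH}{d_K}.$$

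The first two bounds follow from (6.3). The last two are clear when $\operatorname{dist}(K,\Sigma)\ge h$. For the remaining elements they follow from $\log(H/h)=n^2-1\ge n-1$. Moreover, $\eta\equiv1$ on $K$ unless $d_K\gtrsim He^{-n}$.

Comparison with the corresponding integrals gives, for sums over $K\subset\Omega_\ell$,

$$\sum_{d_K\gtrsim He^{-n}}\frac{h^3}{d_K^2}\lesssim nH,\qquad\sum_K\frac{h^3}{e_K^2}\Big(1+\log^2\frac{CH}{d_K}\Big)\lesssim H .$$

The second estimate uses Hölder's inequality. In particular $|\eta|_\ell^2\lesssim H/n$, and $\langle\eta\rangle_\ell\lesssim1/n$.

*The energy of $c$.* We distinguish four cases.

- If $\rho_\ell>t_0$, then $c=u_\ell$ on $\Omega_\ell$.
- If $t_1<\rho_\ell\le t_0$, then $c=u_\ell$ on $\Omega_\ell$ except at the $O(1)$ macro vertices. Hence $[u_\ell-c]_\ell^2\lesssim t_0h$.
- If $t_2<\rho_\ell\le t_1$, then $c-u_\ell=\eta\,(c_1-u_\ell)$ on $\Omega_\ell$. Hence $[u_\ell-c]_\ell^2\lesssim t_1(H/n+H/n^2)$.
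- If $\rho_\ell\le t_2$, the oscillation of $c_2$ contributes only on elements with $d_K\gtrsim He^{-n}$. Hence $[u_\ell-c]_\ell^2\lesssim t_2\,nH$.

The total is $\lesssim nHt_2+Ht_1/n+ht_0\lesssim n\,\mathcal Q(\mathbf 1_A)$, as required. $\square$

## 7. Proof of Theorem 4.6

Here $s(v,v)\simeq\int_\Omega\rho|\nabla v|^2$ for $v\in\widehat W_h$. Let $a=1/N\simeq H$ be the side of the cubes. Since $\omega\ge1$, we may assume that $H/(Jh)$ is large in part (a), and that $H/h$ is large in part (b).

### 7.1. Face-wise averaging

Take a macro edge not contained in $\partial\Omega$, with cylindrical coordinates $(r,\phi,z)$ around it. Let $\Omega_1,\dots,\Omega_4$ be the surrounding cubes in cyclic order. Divide the edge into $2J+1$ segments of length $t$, and put $\lambda=\log(t/h)$.

Let $\xi(r)$ equal $1$ for $r\le\sqrt{ht}$ and $0$ for $r\ge t/2$, and let it be linear in $\log r$ in between. Let $\zeta_j(z)\in[0,1]$ equal $1$ on the middle third of the $j$th segment and vanish outside its middle two thirds, with $|\zeta_j'|\lesssim1/t$.

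Define $w^j$ by the nodal values of $\xi\zeta_j$ in $\Omega_1$ and $\Omega_2$, and by zero in all other subdomains. Since $\xi\lesssim\lambda^{-1}\log(t/r)$ for $r\le t/2$, summation over the elements gives

$$s(w^j,w^j)\lesssim\frac{t}{\lambda^2}\int_{\sqrt{ht}}^{t}\frac{dr}r+\frac t{\lambda^2}\lesssim\frac t\lambda .$$

At most $2J$ constraints involve $\Omega_1$ or $\Omega_2$. Hence some nontrivial combination $w=\sum_jc_jw^j$ lies in $\widetilde W_h$. The supports are separated, so $s(w,w)\lesssim(t/\lambda)\sum_jc_j^2$.

The family $w$ has no jump across the closed face $F_{12}=\Omega_1\cap\Omega_2$, nor across the opposite face $F_{34}$. A face-wise projection must therefore reproduce $w$ at the nodes inside both faces.

Consequently, $v=\mathcal Ew$ equals $c_j$ on $F_{12}$ and $0$ on $F_{34}$, whenever $Ch\le r\le\sqrt{ht}/2$ and $z$ lies in the middle quarter of the $j$th segment. Integrating along the half circles that join the two faces, we obtain

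$$s(v,v)\gtrsim\int\frac{|\partial_\phi v|^2}{r}\,dr\,d\phi\,dz\gtrsim t\lambda\sum_jc_j^2 .$$

Hence $\omega\gtrsim\lambda^2$, which proves (a). $\square$

### 7.2. Classical primal constraints

Index the cubes so that $(0,0,0)$ is a central one. Call the cubes $O_j$ of index $(j,j,0)$ *heavy*, and all others *light*. Consecutive heavy cubes share only an edge. Set $n=\Lambda^{1/2}$. Take $\rho=1$ on the heavy cubes and $\rho=n^{-2}$ on the light ones.

*Continuous functions.* Let $\bar v_j$ be the integral mean of $v\in H^1(\Omega)$ over $O_j$. Let $O'_j$ be a light cube that shares a face with both $O_j$ and $O_{j+1}$. We claim that

$$H\,|\bar v_j-\bar v_{j+1}|^2\lesssim n\int_{O_j\cup O'_j\cup O_{j+1}}\rho\,|\nabla v|^2 . \tag{7.1}$$

By scaling we may assume that the cubes have unit side. Use cylindrical coordinates around their common edge. For $r<1$, let $P_j(r)$ and $P_{j+1}(r)$ be the means of $v$ over $(\phi,z)$ in $O_j$ and $O_{j+1}$ respectively.

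Radial integration and the Poincaré inequality give

$$|P_j(r)-\bar v_j|^2\lesssim(1+\log(1/r))\,|v|^2_{H^1(O_j)},$$

and likewise for $j+1$. Angular integration gives

$$\int_0^1|P_j-P_{j+1}|^2\,\frac{dr}r\lesssim|v|^2_{H^1(O_j\cup O_j'\cup O_{j+1})}.$$

Hence there is $r\in(e^{-n},1)$ at which $|P_j(r)-P_{j+1}(r)|^2$ is bounded by $C/n$ times the last right side. The triangle inequality at this radius proves (7.1).

*A test function.* Let $Z$ be the union of the cubes whose index has maximum norm at most $R+1$. Set $w=1$ on $Z$, and $w=0$ on the cubes whose index has norm at least $R+3$.

On $O_{\pm(R+2)}$, let $r$ be the distance to the edge shared with $Z$. There we take the nodal values of the function that equals $1$ for $r\le h$, equals $0$ for $r\ge a/2$, and is linear in $\log r$ in between. Its energy is $\lesssim H/\Lambda$.

These choices assign consistent primal values to the macro objects of the cubes treated so far. We assign the value $0$ to all other macro objects.

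It remains to define $w$ on the $O(R^2)$ light cubes whose index has norm $R+2$. On each of them the prescribed primal values, which are bounded, can be attained with $|w_\ell|_\ell^2\lesssim H$. To see this, let $S_X$ be the union of the closed macro objects of the cube that do not contain $X$, and put

$$\zeta_X=\min\{1,\ \operatorname{dist}(\cdot,S_X)/(\varepsilon H)\}.$$

For a small fixed $\varepsilon$ and large $H/h$, we have $\mu^X(\zeta_X)\ge1/2$. Also $\mu^{X'}(\zeta_X)=0$ unless $X\subset X'$. The resulting system for the coefficients of the $\zeta_X$ is triangular with bounded inverse, and $|\zeta_X|_\ell^2\lesssim H$.

We have thus constructed $w\in\widetilde W_h^{VEF}$ with

$$s(w,w)\lesssim R^2H/n^2 .$$

*Conclusion.* Let $\mathcal E$ have range $R$, and put $v=\mathcal Ew$. On all cubes within range $R$ of $O_0$, the family $w$ agrees with a single valued function equal to $1$. Hence $v=1$ on $O_0$. In the same way, $v=0$ on $O_{2R+3}$.

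Summing (7.1) along the heavy cubes, we obtain

$$H\le H\,(2R+3)\sum_{j=0}^{2R+2}|\bar v_j-\bar v_{j+1}|^2\lesssim R\,n\,s(v,v).$$

Therefore $\omega\ge s(v,v)/s(w,w)\gtrsim n/R^3$, which proves (b). $\square$
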